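# The Pak–Panova bound on Kronecker coefficients by counting multisets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pak and Panova bounded the Kronecker coefficient $g(\lambda,\mu,\nu)$ in terms of the size and the numbers of rows of the three partitions. We prove their theorem in a few lines, directly from the definition of the Specht modules. The proof uses no symmetric functions, no Schur–Weyl duality, no estimates for contingency tables, and no formula or bound for character values. With signs added, the same count lowers the exponent in their bound for partitions with a small Durfee square.

## 1. The theorem and its known proofs

Let $n\ge 1$. For a partition $\lambda\vdash n$, let $\chi^\lambda$ be the character of the Specht module $S^\lambda$ of the symmetric group $S_n$. The Kronecker coefficient is

$$
g(\lambda,\mu,\nu)=\frac1{n!}\sum_{\sigma\in S_n}\chi^\lambda(\sigma)\,\chi^\mu(\sigma)\,\chi^\nu(\sigma). \tag{1}
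$$

Equivalently, it is the multiplicity of $\chi^\lambda$ in $\chi^\mu\chi^\nu$.

**Theorem 1.** *Let $\lambda,\mu,\nu\vdash n$ have $\ell$, $m$, $r$ rows respectively, and put $d=\ell m r$. Then*

$$
g(\lambda,\mu,\nu)\ \le\ \binom{n+d-1}{n}\ \le\ \Bigl(1+\frac dn\Bigr)^{n}\Bigl(1+\frac nd\Bigr)^{d}.
$$

The inequality between the outer terms is the main theorem of Pak and Panova [PP20, Theorem 1.1]. The binomial bound appears in Teyssier [T, Proposition 5.1]. I know three earlier routes to the theorem.

1. **Contingency tables.** Pak and Panova start from the triple Cauchy identity
$$
\sum_{\lambda,\mu,\nu} g(\lambda,\mu,\nu)\,s_\lambda(x)s_\mu(y)s_\nu(z)=\prod_{i,j,k}(1-x_iy_jz_k)^{-1}.
$$
It shows that $g(\lambda,\mu,\nu)$ is at most the number of three-dimensional contingency tables with margins $\lambda,\mu,\nu$. They bound this number by a concave optimization theorem of Barvinok and Benson-Putnins. A majorization lemma then reduces to uniform margins.

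2. **Specializing Schur functions.** One can shorten that proof by taking the degree $n$ part of the Cauchy identity, setting $x=1^\ell$, $y=1^m$, $z=1^r$, and keeping one term. A similar specialization is in [PP14, Proposition 3.3]. Equivalently, one decomposes $\operatorname{Sym}^n(\mathbb C^\ell\otimes\mathbb C^m\otimes\mathbb C^r)$ by Schur–Weyl duality.

3. **Character estimates.** The simplest proof I know in the literature is Teyssier's. He uses the Murnaghan–Nakayama rule and a counting argument to prove $|\chi^\lambda(\sigma)|\le \ell^{\operatorname{cyc}(\sigma)}$, where $\operatorname{cyc}(\sigma)$ is the number of cycles [T, Theorem 1.4]. He then applies the triangle inequality to (1) and evaluates the average of $d^{\operatorname{cyc}(\sigma)}$ over $S_n$.

**What is new.** Each of these routes rests on a substantial theorem about the representations $S^\lambda$: the Frobenius correspondence with Schur functions, Schur–Weyl duality, or the Murnaghan–Nakayama rule. The proof in Section 2 needs no such theorem. It uses only that $S^\lambda$ is, by definition, a space of linear combinations of words in $\ell$ letters. Starting from (1), it does not even use that $S^\lambda$ is irreducible.

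The idea of comparing irreducible modules with permutation modules is classical. See Snapper [Sn], James and Kerber [JK, §2.9], and Avella-Alaminos and Vallejo [AV]. It is also used in [PP20, §4 of the arXiv version] for a weaker bound. Those arguments fix the number of occurrences of each letter, which leads to contingency tables. Here we allow all words, so we only have to count multisets. To my knowledge, this direct proof has not appeared before.

Section 4, which is not needed for Theorem 1, uses the same count to improve the exponents in the Durfee square bounds of [PP23] and [T].

## 2. The proof

We first recall the definition of $S^\lambda$. Write $[\ell]=\{1,\dots,\ell\}$. For a finite alphabet $A$, let $W(A)$ be the complex vector space whose basis is the set $A^n$ of words of length $n$. The group $S_n$ acts on it by permuting positions.

Number the boxes of $\lambda$ by $1,\dots,n$. Let $w\in[\ell]^n$ be the word whose $i$-th letter is the row of box $i$, and let $C\le S_n$ be the group of permutations preserving each column. Then $S^\lambda$ is the submodule of $W([\ell])$ generated by

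$$
e=\sum_{\sigma\in C}\operatorname{sgn}(\sigma)\,\sigma w .
$$

This is the standard definition [J, §4], [Sa, §2.3], with tabloids written as words. All we need from it is that $S^\lambda\subseteq W([\ell])$.

**Proof of Theorem 1.** Let $V=S^\lambda\otimes S^\mu\otimes S^\nu$. The averaging operator $P=\frac1{n!}\sum_{\sigma\in S_n}\sigma$ projects $V$ onto its subspace of $S_n$-invariant vectors. By (1), its trace is $g(\lambda,\mu,\nu)$. So this subspace has dimension $g(\lambda,\mu,\nu)$.

Three words of length $n$, written one above another, form one word of length $n$ whose letters are triples. Hence, as $S_n$-modules,

$$
V\ \subseteq\ W([\ell])\otimes W([m])\otimes W([r])\ =\ W\bigl([\ell]\times[m]\times[r]\bigr).
$$

An invariant vector has the same coefficient on all rearrangements of a word. It is therefore determined by one number for each multiset of $n$ letters from an alphabet of size $d$. There are $\binom{n+d-1}{n}$ such multisets, so

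$$
g(\lambda,\mu,\nu)\ \le\ \binom{n+d-1}{n}\ \le\ \binom{n+d}{n}\ \le\ \frac{(n+d)^{n+d}}{n^n\,d^d}\ =\ \Bigl(1+\frac dn\Bigr)^{n}\Bigl(1+\frac nd\Bigr)^{d}.
$$

The last inequality holds because $\binom{n+d}{n}n^nd^d$ is one term of the binomial expansion of $(n+d)^{n+d}$. ∎

## 3. Comparison with the earlier proofs

The table lists what each proof needs beyond the definitions. The last three reach the same binomial coefficient, and then need the same one-line estimate to reach the Pak–Panova form.

| Proof | Algebraic input | Counting or analytic input |
|---|---|---|
| Pak–Panova | triple Cauchy identity, monomial expansion of Schur functions | optimization bound for contingency tables, majorization lemma |
| Specialization | triple Cauchy identity or Schur–Weyl duality, and $s_\lambda(1^\ell)\ge1$ | number of multisets |
| Teyssier | Murnaghan–Nakayama rule | bound on the number of terms in that rule, evaluation of $\sum_\sigma d^{\operatorname{cyc}(\sigma)}$ |
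| Section 2 | the trace of a projection is its rank | number of multisets |

The saving over Teyssier's proof has a simple explanation. The function $\ell^{\operatorname{cyc}(\sigma)}$ is the character of $W([\ell])$, so his proof compares the characters of $S^\lambda$ and $W([\ell])$ at every permutation. That comparison needs its own argument, because an inclusion of modules does not imply an inequality between character values. For example, the regular representation contains the trivial one, but its character vanishes away from the identity. We average first and compare afterwards. The only inequality then needed is that a subspace has dimension at most that of the whole space.

## 4. The same count with signs

A partition $\lambda$ has *Durfee size at most $k$* if $\lambda_{k+1}\le k$. For fixed $k$, Kronecker coefficients of such partitions are polynomially bounded in $n$, as shown by Regev [R]. Pak and Panova [PP23, Theorem 1.4] proved a bound of order $n^{4k^3+13k^2+31k}$, by combining Theorem 1 with estimates for Littlewood–Richardson coefficients. Teyssier [T, §5] gave a much shorter proof, with the leading term $4k^3$ of the exponent weakened to $8k^3$.

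Counting multisets gives the exponent $4k^3-1$. The use of even and odd letters follows Berele and Regev [BR]. In this section we also use the standard fact that $S^\lambda$ is irreducible [Sa, §2.4].

**Theorem 2.** *Let $\lambda,\mu,\nu\vdash n$ have Durfee size at most $k$, and put $D=4k^3$. Then*

$$
g(\lambda,\mu,\nu)\ \le\ 2^{D}\binom{n+D-1}{D-1}\ =\ O_k\bigl(n^{4k^3-1}\bigr).
$$

**Proof.** Keep $w,C,e,V,P$ from Section 2, and let $A=\{1,\dots,k,1',\dots,k'\}$. Label each box in the first $k$ rows of $\lambda$ by its row number. Label every other box by its column number, primed. Since $\lambda_{k+1}\le k$, the labels of boxes $1,\dots,n$ form a word $a\in A^n$. Its stabilizer is $R\times Q$, where $R$ permutes the boxes within each of the first $k$ rows, and $Q$ permutes the remaining boxes within each column.

Put $u=\sum_{\rho\in R}\rho e\in S^\lambda$. Only the identity of $C$ fixes $w$, so $w$ has coefficient $1$ in $e$. Since $R$ fixes $w$, the coefficient of $w$ in $u$ is $|R|$. Thus $u\ne0$, and by irreducibility the vectors $\sigma u$ span $S^\lambda$. The group $R$ fixes $u$. The group $Q$ lies in $C$ and commutes with $R$, so it acts on $u$ by the sign character.

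For each rearrangement $x$ of $a$, choose $\sigma$ with $\sigma a=x$ and put $u_x=\sigma u$. A different choice of $\sigma$ changes at most the sign. So the vectors $u_x$ span $S^\lambda$, and they have two properties:

- **(i)** $\pi u_x=\pm u_{\pi x}$ for every $\pi\in S_n$.
- **(ii)** If $x_i=x_j$ with $i\neq j$, then the transposition $(i\ j)$ fixes $u_x$ when this letter is unprimed, and negates $u_x$ when it is primed.

Do the same for $\mu$ and $\nu$, and take tensor products. This gives vectors $U_X$ spanning $V$, indexed by certain words $X$ of length $n$ in the alphabet $A^3$. Call a letter of $A^3$ even or odd according to its number of primed entries. There are $D$ letters of each kind.

The vectors $PU_X$ span $PV$, which has dimension $g(\lambda,\mu,\nu)$. We have $P\pi=P$ for all $\pi\in S_n$. By (i), therefore, $PU_X$ depends up to sign only on the multiset of letters of $X$. By (ii), if an odd letter is repeated in $X$, then $PU_X=-PU_X$, so $PU_X=0$.

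Hence $g(\lambda,\mu,\nu)$ is at most the number of multisets of $n$ letters with no repeated odd letter. There are at most $2^D$ choices for the set of odd letters. For each of them, there are at most $\binom{n+D-1}{D-1}$ choices for the multiset of even letters. ∎

## References

[AV] D. Avella-Alaminos and E. Vallejo, Kronecker products and the RSK correspondence, *Discrete Math.* 312 (2012), 1476–1486.

[BR] A. Berele and A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, *Adv. Math.* 64 (1987), 118–175.

[J] G. D. James, *The Representation Theory of the Symmetric Groups*, Lecture Notes in Math. 682, Springer, 1978.

[JK] G. James and A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.

[PP14] I. Pak and G. Panova, Bounds on the Kronecker coefficients, arXiv:1406.2988 (2014).

[PP20] I. Pak and G. Panova, Upper bounds on Kronecker coefficients with few rows, arXiv:2002.10956 (2020). See also Bounds on Kronecker coefficients via contingency tables, *Linear Algebra Appl.* 602 (2020), 157–178.

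[PP23] I. Pak and G. Panova, Durfee squares, symmetric partitions and bounds on Kronecker coefficients, *J. Algebra* 629 (2023), 358–380; arXiv:2207.02561.

[R] A. Regev, Kronecker multiplicities in the $(k,\ell)$ hook are polynomially bounded, arXiv:1011.1636 (2010).

[Sa] B. E. Sagan, *The Symmetric Group*, 2nd ed., Springer, 2001.

[Sn] E. Snapper, Group characters and nonnegative integral matrices, *J. Algebra* 19 (1971), 520–535.

[T] L. Teyssier, Bounds on skew dimensions and characters of symmetric groups via thick hook decompositions, arXiv:2508.06770.
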